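\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title{Backscattering of ultra-short pulses in stochastic Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ultra-short pulses sent into a cubic medium in which the
dispersion, the phase velocity and the nonlinear coefficient all vary
randomly. Kurt and Sch\"afer formally derived a stochastic short pulse
equation for each of these perturbations. We show that, once the noise has an
effect of order one, each equation lacks a term caused by backscattering, and
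we compute the missing terms. We prove that the corrected equation
approximates the quasilinear Maxwell equation path by path over distances of
order $1/\ep$, where $\ep$ is the pulse width. This holds for all three noises
together and for pulses of any size, as long as the limiting solution stays
regular. The uniform error is of order $\ep\sqrt{\log(1/\ep)}$, and this rate
is optimal. For weak noise we obtain a justification of the uncorrected
equations.
\end{abstract}

\maketitle

\section{Introduction}

An optical pulse that contains only a few cycles has no slowly varying
envelope. For such pulses Sch\"afer and Wayne \cite{sw} reduced Maxwell's
equations to the {\em short pulse equation} (SPE), which is integrable and has
few-cycle solitons \cite{ss}. The reduction was justified in the linear case
in \cite{cjsw}. Pelinovsky and Schneider \cite{ps} treated the nonlinear case
for a Klein--Gordon model with constant coefficients and for small solutions.
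Higher-order deterministic corrections are studied in \cite{kcs,kurt}.

Kurt and Sch\"afer \cite{ks} allowed the medium to be random. A formal
multi-scale argument led them to three stochastic SPEs, in which a
coarse-grained white noise perturbs the dispersion, the phase velocity or the
nonlinearity. They supported these equations by simulations. To our knowledge,
no error estimate has been proved for any of them.

A medium that varies on the scale of the wavelength also reflects. For linear
waves, the resulting deformation of the transmitted pulse is described by the
theory of O'Doherty and Anstey \cite{oda}, established in \cite{bpw,cf} and
presented in \cite{fgps}. The same mechanism was found to add an effective
viscosity to the Burgers and Korteweg--de Vries equations for water waves over
a random bottom \cite{fgn,gmn}. In those results the limiting pulse is
deterministic up to a random delay. In the present problem its shape remains
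random, and one of the noises multiplies the quasilinear term.

In section \ref{sec:spe} we derive a stochastic SPE with three backscattering
terms. One is the O'Doherty--Anstey term. We have not found the other two, one
of which is a quintic nonlocal viscosity, in the literature. Section
\ref{sec:comp} contains the main result, Theorem \ref{thm}, which gives the
existence of the Maxwell solution and an optimal pathwise error bound. We then
show that the equations of \cite{ks} are valid for weak noise and fail for
strong noise.

Several tools are borrowed. Integrating out the reflected wave in the time
domain is the method of \cite{bpw}, which was combined with Riemann invariants
in \cite{fgn}. We average by delaying the slow variable, following Khasminskii
\cite{kh}, and split the noise into a martingale and a derivative, following
Gordin \cite{gordin}. The main additional difficulty is to control the highest
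derivatives of the quasilinear problem over long distances. This is done with
an averaged energy estimate and with a cancellation that turns the limit
equation into an ordinary stochastic differential equation in a Hilbert space.

\section{Ultra-short pulses in random Maxwell's equations}

The deterministic model is $u_{xx}-u_{tt}=\chi_0u+\chi_3(u^3)_{tt}$. We set
\[
u=\ep U,\qquad y=x/\ep,\qquad s=t/\ep,\qquad \phi=s-y,\qquad \tau=\ep^2y .
\]
With $\partial^{-1}=\int_{-\infty}^{\phi}$ and
\[
f_1(A)=-\tfrac12\partial^{-1}A,\qquad f_2(A)=-\tfrac12A_\phi,\qquad
f_3(A)=-\tfrac12(A^3)_\phi ,
\]
the SPE for $U\approx A(\tau,\phi)$ is $A_\tau=\chi_0f_1(A)+\chi_3f_3(A)$.

Let $W_1,W_2,W_3$ be independent two-sided Brownian motions. We study
\begin{equation}\label{maxwell}
U_{yy}=\left[(1+\ep\eta_2)U+(\ep^2\chi_3+\ep\eta_3)U^3\right]_{ss}
+\left(\ep^2\chi_0+\ep\sigma_1\dot W_1\right)U,\qquad y>0 .
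\end{equation}
The constants $\chi_0,\chi_3,\sigma_1$ are arbitrary real numbers. The noise
$\dot W_1(y)$ in the dispersion is white. White noise in the principal part
would destroy hyperbolicity, so the other two noises have a correlation length
comparable to the pulse width:
\[
\eta_j(y)=\int\rho_j(y-z)\,dW_j(z),\qquad
\sigma_j=\int\rho_j,\qquad
\Gamma_j(h)=\E\,\eta_j(0)\eta_j(h).
\]
Here $\rho_j\in C_c^\infty(0,\ell)$ for a fixed $\ell$. The covariance
$\Gamma_j$ is smooth and even, and $\int_0^\infty\Gamma_j=\sigma_j^2/2$.

The coarse-grained noises are the Brownian motions
$B_j(\tau)=\ep W_j(\tau/\ep^2)$. The three equations of \cite{ks} are the
cases of
\begin{equation}\label{KS}
dA=\left[\chi_0f_1(A)+\chi_3f_3(A)\right]d\tau+\sum_j\sigma_jf_j(A)\,dB_j
\end{equation}
in which only one noise is present. In terms of the noise strength $\nu$ used
there, $\sigma_1$ and $\sigma_3$ equal $\nu\sqrt\ep$, and $\sigma_2$ equals
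$(\nu/\ep^2)\sqrt\ep$. Keeping $\nu$, respectively $\nu/\ep^2$, fixed thus
means $\sigma_j\sim\sqrt\ep$. We allow all strengths up to $\sigma_j\sim1$.

We prescribe the signal that enters a medium at rest:
\begin{equation}\label{signal}
U(0,s)=a_0(s),\qquad a_0\in H^5(-\infty,\Phi),\qquad a_0(s)=0\ \text{for }s\le0 .
\end{equation}
The length $\Phi>0$ of the observed part of the signal is arbitrary. This
causal problem differs from the one simulated in \cite{ks}, where both $u$ and
$u_x$ are given at $x=0$ and the spectrum is restricted. For $\chi_0>0$ the
latter problem has modes that grow exponentially in $x$. The causal problem
needs no spectral restriction.

It is convenient to remove the white noise from the coefficients. Let $\rho_1$
be $\sigma_1$ times a fixed function in $C_c^\infty(0,\ell)$ of integral one,
and define $\eta_1,\Gamma_1$ as above. For $j=1,2,3$ put
\begin{equation}\label{zeta}
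\zeta_j(y)=\int\rho_j(h)\left[W_j(y)-W_j(y-h)\right]dh,
\qquad\text{so that}\qquad \sigma_j\,dW_j=\eta_j\,dy+d\zeta_j .
\end{equation}
The processes $\zeta_j,\eta_j,\eta_j'$ are continuous, stationary, centered
and Gaussian. Their values at $y$ depend only on the increments of $W_j$ in
$[y-\ell,y]$, and $\E\,\zeta_j(y)\eta_j(y)=\sigma_j^2/2$. Let
\begin{gather*}
r=\ep\zeta_1,\qquad \kappa=\ep\eta_1+\ep^2(\chi_0-\zeta_1^2),\qquad
P=\int_{-\infty}^sU\,ds',\\
\gamma=\ep\eta_2+3(\ep^2\chi_3+\ep\eta_3)U^2,\qquad c(y,U)=\sqrt{1+\gamma}.
\end{gather*}
The potential in (\ref{maxwell}) equals $r'+r^2+\kappa$. The usual
quasi-derivative formulation for singular potentials \cite{savchuk} therefore
turns (\ref{maxwell}) into
\begin{equation}\label{system}
U_y=-H_s+rU,\qquad H_y=-c^2U_s-\kappa P-rH .
\end{equation}

We write the forward characteristics as $s=y+S(y,\alpha)$, where
\[
S_y=c-1,\qquad S(0,\alpha)=\alpha\in[0,\Phi].
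\]
The {\em front} is the characteristic $\alpha=0$. At distance $y$ the observed
pulse occupies the time interval $I_y=[y+S(y,0),\,y+S(y,\Phi)]$. A {\em causal
solution up to distance $Y$} is a $C^1$ solution of (\ref{signal}),
(\ref{system}) in the region $s\le\max I_{\min(y,Y)}$ that vanishes ahead of
the front and has $c>0$ on and behind it.

Finally, we measure the local size of the noise by
\[
N[y_1,y_2]=1+\sup_{[y_1,y_2]}\sum_j\left(|\zeta_j|+|\eta_j|+|\eta_j'|\right).
\]
For a length $M$ fixed below we put $d=M+\ell$, $N_n=N[n,n+M]$ and
$N(y)=N[y-d-1,y+M]$. The law of $N(y)$ depends on neither $y$ nor $\ep$, and
it has Gaussian tails by Fernique's theorem. The symbol $\Or(\ep^k)$ denotes a
quantity bounded by $C\ep^kN(y)^C$ with a deterministic constant $C$. We write
$\|\cdot\|_k$ for the $H^k$ norm in the time variable.

\section{The corrected stochastic short pulse equation}\label{sec:spe}

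We first solve (\ref{system}) over a distance of order one. Let
$\Theta(y,U)=\int_0^Uc(y,v)\,dv$. The Riemann invariants $R=(\Theta+H)/2$ and
$L=(\Theta-H)/2$ satisfy
\begin{equation}\label{riemann}
\begin{aligned}
R_y+cR_s&=Q_+:=\tfrac12\left[\Theta_y+r(cU-H)-\kappa P\right],\\
L_y-cL_s&=Q_-:=\tfrac12\left[\Theta_y+r(cU+H)+\kappa P\right],
\end{aligned}
\end{equation}
where $\Theta_y$ is taken at fixed $U$. We use $R,L$ for estimates. For
expansions we use $Z=(U+H)/2$ and $V=(U-H)/2$, which satisfy
\begin{equation}\label{ZV}
Z_y+Z_s=-\tfrac12\gamma U_s-\tfrac12\kappa P+rV,\qquad
V_y-V_s=\tfrac12\gamma U_s+\tfrac12\kappa P+rZ .
\end{equation}

\begin{lemma}\label{local}
Let $\Lambda_1\ge1$ and $M=2\Lambda_1+6$. There are $C,\ep_0>0$ such that the
following holds for $\ep<\ep_0$ whenever $N_n\le\log(1/\ep)$. Let
$R_0\in H^5(-\infty,s_1)$ vanish for $s\le s_0$, where
$\Lambda_1^{-1}\le s_1-s_0\le\Lambda_1$, and let $\|R_0\|_4\le\Lambda_1$.
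Continue $R_0$ beyond $s_1$ by a fixed Sobolev extension operator. Then
(\ref{riemann}) has a solution in the rectangle
\[
n\le y\le n+M,\qquad s\le s_0+M/2
\]
that satisfies $R(n,\cdot)=R_0$ and vanishes ahead of the front through
$(n,s_0)$. It is continuous in $y$ with values in $H^5$, and for $k=4,5$
\begin{equation}\label{localbounds}
\|R\|_k\le C\|R_0\|_k,\qquad
\|L\|_k+\|V\|_k+\|U-R\|_k\le C\ep N_n\|R_0\|_k .
\end{equation}
The same is true if $U(n,\cdot)=R_0$ is prescribed instead. Solutions are
unique below any line $s=\mathrm{const}$, and causal solutions are unique.
\end{lemma}

\begin{proof}
For bounded $(R,L)$ and small $\ep$, the relation $\Theta=R+L$ determines $U$
smoothly. The quantities $c-1$, $U-R-L$ and $Q_\pm\pm\kappa P/2$ are smooth
functions of $(R,L)$ with $C^6$ norms at most $C\ep N_n$, and all but $c-1$
vanish at the origin. In particular $1/2\le c\le2$, so the front leaves the
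rectangle through its top.

Consider pairs $(R,L)$ that vanish ahead of the front and obey
$\sup_y\|(R,L)\|_k\le C_0\|R_0\|_k$ for $k=4,5$. Compute $c$ and $Q_\pm$ from
such a pair. Solve the linear equation for a new $\tilde L$ backward from
$\tilde L(n+M)=0$. Then solve for $\tilde R$ forward from $\tilde R(n)=R_0$,
or from $\tilde R(n)=\Theta(n,R_0)-\tilde L(n)$ if $U$ is prescribed. The new
pair vanishes ahead of the front. The top of the rectangle is an outflow
boundary for both equations. The energy estimate, with the Moser inequalities
for compositions and commutators, therefore gives
\[
\|\tilde L\|_k\le C\ep N_n\|R_0\|_k,\qquad
\|\tilde R\|_k\le(C_{\rm ext}+C\ep N_n)\|R_0\|_k ,
\]
where $C_{\rm ext}$ bounds the extension operator. So the class is preserved
if $C_0=2C_{\rm ext}$. The same estimate for differences shows that the map
contracts in $\sup_y\|\cdot\|_0$ with factor $C\ep N_n$. Its fixed point is
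the solution. It is continuous in $H^5$ because it solves linear transport
equations with speed and source bounded in $H^5$. Since $V=L+(U-\Theta)/2$, we
obtain (\ref{localbounds}).

The difference of two $C^1$ solutions satisfies
\[
\partial_y(\delta R^2-\delta L^2)+\partial_s\left[c\,(\delta R^2+\delta L^2)\right]
\le C(\delta R^2+\delta L^2+\delta P^2),
\]
and $\delta R^2\le\delta L^2$ at the entrance. Integration over the regions in
question and Gronwall's inequality in $s$ give uniqueness.
\end{proof}

We apply the lemma at $n=0$ with $U=a_0$. At $n=1,2,\dots$ we apply it with
$R_0$ equal to the restriction to $I_n$ of the $R$ just constructed, for as
long as the hypotheses hold. By uniqueness, consecutive solutions agree for
$y\ge n$, $s\le\max I_n$. They therefore join to a causal solution.

We describe this solution by its profile $A^y(\phi)=Z(y,y+\phi)$ and by
\[
X(y)=\big(S(y,\cdot),a(y,\cdot)\big),\qquad a(y,\alpha)=A^y(S(y,\alpha)).
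\]
Let $\bH^k$ be the Hilbert space of pairs $(S,a)\in H^k(0,\Phi)^2$ for which
$a$, continued by zero to $\alpha<0$, is still in $H^k$. On this space define
\[
F_1(X)=\Big(0,\,-\tfrac12\int_0^\alpha aS_\alpha\,d\alpha'\Big),\qquad
F_2(X)=\big(\tfrac12,\,0\big),\qquad F_3(X)=\big(\tfrac32a^2,\,0\big).
\]
For a profile $A$ that vanishes far to the left, let
\begin{equation}\label{calV}
\cV_y[A](\phi)=\int_0^\infty\Big[\sum_j\eta_j(y+h)f_j(A)-\zeta_1(y+h)A\Big](\phi-2h)\,dh .
\end{equation}
With $w=\eta_2+3\eta_3A^2$ and $\cV=\cV_y[A]$, define
$\beta_y[A]=(\beta^S,\beta^a)$ by
\begin{equation}\label{beta}
\begin{aligned}
\beta^S&=\tfrac32\chi_3A^2+3\eta_3A\cV-\tfrac18w^2,\\
\beta^a&=(\chi_0-\zeta_1^2)f_1(A)+\eta_1f_1(\cV)+\zeta_1\cV
-\tfrac18w^2A_\phi-\tfrac12w\cV_\phi .
\end{aligned}
\end{equation}
The noises in (\ref{beta}) are evaluated at $y$. Note that $\beta_y$ is a
polynomial map from $H^{k+2}$ to $H^k$ for $k=2,3$, and that its value at
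$\phi$ involves $A$ only to the left of $\phi$.

\begin{lemma}\label{expansion}
In the situation of Lemma \ref{local}, suppose that $\|R_0\|_5$ and
$\|X(n)\|_{\bH^1}$ are bounded by a constant. Then, for $n\le y\le n+1$,
\begin{gather}
\partial_yA^y=\Or(\ep)\ \text{in }H^4,\qquad
V(y,y+\cdot)=\ep\,\cV_y[A^y]+\Or(\ep^2)\ \text{in }H^3,\label{Vexp}\\
X_y=\ep\sum_j\eta_jF_j(X)+\ep^2\,\beta_y[A^y]\circ S+\Or(\ep^3)\quad\text{in }\bH^1.
\label{Xexp}
\end{gather}
The error terms involve the noise only through $N_n$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{ZV}) and (\ref{localbounds}), and it holds
throughout the rectangle. Hence $Z(y+h,s-h)$ and $U(y+h,s-h)$ both equal
$A^y(\phi-2h)+\Or(\ep)$ in $H^4$. Integrating the second equation of
(\ref{ZV}) up to the front gives
\[
V(y,s)=-\int_0^\infty\left[\tfrac12\gamma U_s+\tfrac12\kappa P+rZ\right](y+h,s-h)\,dh .
\]
Substitution yields the second claim. Along the characteristics we have
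\[
S_y=c-1,\qquad
a_y=\left(c-1-\tfrac12\gamma\right)Z_s-\tfrac12\gamma V_s-\tfrac12\kappa P+rV .
\]
Insert $U=Z+V$, $c-1=\gamma/2-\gamma^2/8+\Or(\ep^3)$ and
\[
\gamma=\ep w+\ep^2(3\chi_3A^2+6\eta_3A\cV)+\Or(\ep^3),\qquad A=A^y .
\]
This gives the terms in (\ref{Xexp}), with a remainder $E\circ S$ where
$E=\Or(\ep^3)$ in $H^2$. Now
\begin{equation}\label{pullback}
\|E\circ S\|_{H^1(0,\Phi)}\le C\|E\|_2\,(1+\|S_\alpha\|_{L^2}),
\end{equation}
and $S_\alpha$ changes by a factor $1+\Or(\ep)$ during the step, because
$S_{\alpha y}=c_sS_\alpha$.
\end{proof}

To coarse-grain (\ref{Xexp}) we need the mean of $\beta_y[A]$ for a
deterministic profile $A$. For $j=2,3$ let
\[
K_jv(\phi)=\int_0^\infty\Gamma_j(h)\,v(\phi-2h)\,dh .
\]
Then $\E\,\eta_j\cV=K_jf_j(A)$ and $\E w^2=\Gamma_2(0)+9\Gamma_3(0)A^4$. By
(\ref{zeta}) and an integration by parts, the part of $\cV$ driven by $W_1$ is
\begin{equation}\label{V1}
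\sigma_1\int_0^\infty f_1(A)(\phi-2h)\,dW_1(y+h)+\zeta_1(y)f_1(A)(\phi).
\end{equation}
The integral is independent of $\eta_1(y)$ and $\zeta_1(y)$. Thus the terms
containing $\E\zeta_1^2$ cancel, and
$\E\,\eta_1f_1(\cV)=\frac12\sigma_1^2f_1(f_1(A))$. The mean $(b^S,b^a)$ of
$\beta_y[A]$ is therefore
\begin{equation}\label{b1}
\begin{aligned}
b^S&=\tfrac32\chi_3A^2+3AK_3f_3(A)-\tfrac18\E w^2,\\
b^a&=\chi_0f_1(A)+\tfrac18\sigma_1^2\partial^{-2}A-\tfrac18(\E w^2)A_\phi
-\tfrac12\big(K_2f_2(A)\big)_\phi-\tfrac32A^2\big(K_3f_3(A)\big)_\phi .
\end{aligned}
\end{equation}

This expression appears to lose derivatives, but it does not. Let $K_j'$ and
$K_j''$ be the operators with kernels $\Gamma_j'$ and $\Gamma_j''$. Since
$\Gamma_j'(0)=0$, integration by parts gives
\begin{equation}\label{Kid}
(K_jv)_\phi=\tfrac12\Gamma_j(0)v+\tfrac12K_j'v,\qquad
(K_j'v)_\phi=\tfrac12K_j''v .
\end{equation}
All terms with $A_\phi$ in (\ref{b1}) now cancel, and we are left with
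\begin{equation}\label{b2}
\begin{aligned}
b^S&=\tfrac32\chi_3A^2-\tfrac18\Gamma_2(0)-\tfrac{15}8\Gamma_3(0)A^4-\tfrac34AK_3'(A^3),\\
b^a&=\chi_0f_1(A)+\tfrac18\sigma_1^2\partial^{-2}A+\tfrac1{16}K_2''A+\tfrac3{16}A^2K_3''(A^3).
\end{aligned}
\end{equation}
Put $b(X)=(b^S,b^a)\circ S$. It is built from products and from the operators
\[
J_\Gamma(S,v)(\alpha)=\frac12\int_0^\alpha
\Gamma\Big(\frac{S(\alpha)-S(\alpha')}2\Big)v(\alpha')S_\alpha(\alpha')\,d\alpha'
\]
with smooth $\Gamma$. The choice $\Gamma=2$ represents $\partial^{-1}$. These
formulas make sense whether or not $S$ is monotone. On bounded subsets of
$H^1\times H^1$ the map $J_\Gamma$ is Lipschitz into $L^\infty$, and
$\partial_\alpha J_\Gamma=\frac12S_\alpha(\Gamma(0)v+J_{\Gamma'})$. By
induction, $b$ maps $\bH^k$ to itself and is Lipschitz on bounded sets for
every $k\ge1$. The same is true of the polynomials $F_j$.

Consequently the Stratonovich equation
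\begin{equation}\label{sde}
d\bar X=b(\bar X)\,d\tau+\sum_j\sigma_jF_j(\bar X)\circ dB_j,\qquad
\bar X(0)=X_0:=(\alpha,a_0),
\end{equation}
has a unique maximal solution $\bar X=(\bar S,\bar a)$ in $\bH^5$, by Picard
iteration with truncated coefficients. Its It\^o drift is
$\tilde b=b+\frac12\sum_j\sigma_j^2DF_jF_j$. For
$\Lambda>\max(1,\|X_0\|_{\bH^5})$ let
\[
\tau_\Lambda=\inf\left\{\tau:\ \|\bar X\|_{\bH^5}\ge\Lambda\ \text{ or }\
\min_\alpha\bar S_\alpha\le1/\Lambda\right\},\qquad
\tau_*=\lim_{\Lambda\to\infty}\tau_\Lambda .
\]
These stopping times are almost surely positive. For $\tau<\tau_*$ the
relation $A(\tau,\bar S)=\bar a$, with $A=0$ ahead of the front, defines an
$H^5$ profile on $\phi\le\bar S(\tau,\Phi)$.

For a test function $\psi$ supported in $\phi<\bar S(\tau,\Phi)$ we have
$\int A\psi\,d\phi=\int\bar a\,\psi(\bar S)\bar S_\alpha\,d\alpha$. The chain
rule and an integration by parts give
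\[
d\int A\psi\,d\phi=\int\psi(\bar S)\left(\bar S_\alpha\circ d\bar a
-\bar a_\alpha\circ d\bar S\right)d\alpha .
\]
Thus $F_j$ contributes $f_j(A)$ to $dA$, and $b$ contributes $b^a-A_\phi b^S$.
Using (\ref{b1}), we arrive at the {\em corrected stochastic short pulse
equation}
\begin{equation}\label{CSPE}
\boxed{\begin{aligned}
dA={}&\left[\chi_0f_1(A)+\chi_3f_3(A)\right]d\tau+\sum_j\sigma_jf_j(A)\circ dB_j\\
&+\left[\frac{\sigma_1^2}8\,\partial^{-2}A+\frac14K_2A_{\phi\phi}
+\frac34\Big(A^2K_3(A^3)_\phi\Big)_\phi\right]d\tau .
\end{aligned}}
\end{equation}
By its solution we always mean the one just constructed.

The second line of (\ref{CSPE}) is the effect of backscattering. It equals
$\sum_jDf_j(A)K_jf_j(A)$ if we set $K_1=\sigma_1^2/2$. The term $j=2$ is that
of O'Doherty and Anstey. The terms $j=2,3$ act as viscosities. Indeed, for
compactly supported $A$, their $L^2$ products with $A$ are
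$-\langle f_j(A),K_jf_j(A)\rangle\le0$, because the symbol of $K_j$ has real
part $\frac12|\hat\rho_j(2k)|^2$.

\section{Rigorous comparison}\label{sec:comp}

\subsection{Pathwise comparison}

We compare $U$ and $A$ for the same realization of the medium. Let
\[
\Delta(y)=\sup_\phi\left|U(y,y+\phi)-A(\ep^2y,\phi)\right|,
\]
where the supremum is over $\phi\le\min\{S(y,\Phi),\bar S(\ep^2y,\Phi)\}$.

\begin{theorem}\label{thm}
Fix $a_0$ as in (\ref{signal}), $\Lambda$ as above, and $T,\delta>0$. There
are $M,C,\ep_0>0$ such that, for $\ep<\ep_0$, the following holds with
probability at least $1-\delta$. Problem (\ref{maxwell}), (\ref{signal}) has a
unique causal solution up to the distance $Y=\min(T,\tau_\Lambda)/\ep^2$, and
\begin{equation}\label{main}
\Delta(y)+\sup_\alpha|S(y,\alpha)-\bar S(\ep^2y,\alpha)|
\le C\ep N(y)\le C^2\ep\sqrt{\log(1/\ep)},\qquad 0\le y\le Y .
\end{equation}
The same constants work if $\sigma_1,\rho_2,\rho_3$ are multiplied by any
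factors in $[0,1]$.

Conversely, if the noise strengths are fixed, $\sigma_1\neq0$ and
$a_0\not\equiv0$, then there is $c_0>0$ such that
$\sup_{y\le Y}\Delta(y)\ge c_0\ep\sqrt{\log(1/\ep)}$ with probability tending
to one as $\ep\to0$.
\end{theorem}

In the original variables $Y$ corresponds to $x=\min(T,\tau_\Lambda)/\ep$.
Since $N$ is stationary, the error at any single prescribed distance is of
order $\ep$ in probability.

Let $\cF_y$ be generated by the increments of the $W_j$ on $(-\infty,y]$. The
solution is not adapted to this filtration, because the reflected wave comes
from further inside the medium. It anticipates the medium only over the
distance $M$, however, so the following estimate can replace Doob's
inequality.

\begin{lemma}\label{doob}
Let $\xi(y)$ be a measurable process with values in a separable Hilbert space.
Suppose that $\xi(y)$ is $\cF_{y+M}$-measurable and
$\E[\xi(y)\,|\,\cF_{y-\ell}]=0$. Then
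\[
\E\sup_{y\le y_1}\Big\|\int_0^y\xi\Big\|^2\le C_{M,\ell}\int_0^{y_1}\E\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Set $\xi=0$ beyond $y_1$ and fix an integer $p\ge M+\ell+1$. In each residue
class of $n$ modulo $p$, the integrals $\int_n^{n+1}\xi$ are martingale
differences. Apply Doob's inequality to each class. The squared norm of the
last, incomplete integral is at most $\int_0^{y_1}\|\xi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
{\em Step 1: stopping.} For $\tau\le\tau_\Lambda$ the profile $A(\tau,\cdot)$
has an extension to the line with $\|A\|_5\le C_\Lambda$. The length
$\bar S(\tau,\Phi)-\bar S(\tau,0)$ lies between $\Phi/\Lambda$ and
$C_\Lambda$. Fix $\Lambda_1=1+\max(\Lambda,C_\Lambda,2\Lambda/\Phi)$. This
determines $M$ and $d$. Let
\[
\cE(y)=1+\int_{I_y}(\partial_s^5R)^2\,ds ,
\]
and let $\Lambda_2$ be a constant to be chosen in Step 4. Call $n=0$ {\em
good} if $N_0\le\log(1/\ep)$. If $0,\dots,n-1$ are good, call $n$ good if
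\begin{gather*}
N_n\le\log(1/\ep),\qquad \Lambda_1^{-1}\le|I_n|\le\Lambda_1,\qquad
\|X(n)\|_{\bH^1}\le\Lambda_1,\\
\|R(n)\|_{H^4(I_n)}\le\Lambda_1,\qquad \cE(n)\le\Lambda_2 .
\end{gather*}
Let $n_*$ be the first integer that is not good or is at least $T/\ep^2$.
Lemma \ref{local} provides the solution for $y\le n_*$. Suprema over
$y\le n_*$ are taken to be zero if $n_*=0$.

By construction, the event $\{y<n_*\}$ and, on this event, the solution at
distance $y$ are $\cF_{y+M}$-measurable. Hence any function of the solution at
$y-d$, multiplied by the indicator of $\{y-d<n_*\}$, is
$\cF_{y-\ell}$-measurable. Delayed quantities are always understood to carry
this indicator, which equals one for $y\le n_*$.

{\em Step 2: the highest derivative.} We claim that
\begin{equation}\label{logE}
\E\sup_{y\le n_*}\log\cE(y)\le C_1 .
\end{equation}
In this step no constant depends on $\Lambda_2$. Write $\partial=\partial_s$
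and $\mathcal D=\partial_y+c\,\partial$. For any density $\Pi$,
\begin{equation}\label{transport}
\frac d{dy}\int_{I_y}\Pi\,ds=\int_{I_y}(\mathcal D\Pi+c_s\Pi)\,ds,\qquad
\mathcal D\,\partial^kR=\partial^kQ_+-[\partial^k,c]\,\partial R .
\end{equation}
In the variable $\alpha$ the second identity is a differential equation with
values in $L^2$ for $k\le5$, which justifies the differentiations below.

Let $n\le y\le n+1\le n_*$. By (\ref{localbounds}), derivatives of $R$ and $L$
of order at most three are bounded pointwise. Those of order four and five are
bounded in $L^2$ by $C\sqrt{\cE(n)}$. Every product in
$\mathcal D\,\partial^kR$ has a coefficient $\Or(\ep)$ and contains no
derivative of order above $k$. It contains at most six derivatives in total,
and so at most one factor of order four or five. Hence
\begin{equation}\label{material}
\|\mathcal D\,\partial^kR\|_{L^\infty}=\Or(\ep)\quad(k\le3),\qquad
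\|\mathcal D\,\partial^kR\|_0=\Or(\ep)\sqrt{\cE(n)}\quad(k=4,5).
\end{equation}
In particular $|\cE'|\le C\ep N_n\cE(n)$, so $\cE(y)$ and $\cE(n)$ differ at
most by a factor two.

This bound alone is useless over distances $\ep^{-2}$, so we extract the terms
of order $\ep$. By (\ref{localbounds}) and $cU-H=2L+cU-\Theta$,
\[
c=1+\tfrac\ep2(\eta_2+3\eta_3R^2)+\dots,\qquad
Q_+=\tfrac\ep2\left(\eta_2'R+\eta_3'R^3-\eta_1\partial^{-1}R\right)+\dots
\]
The omitted terms are $\Or(\ep^2)$ in $H^4$ and $\Or(\ep^2)\sqrt\cE$ in $H^5$.
Inserting this in (\ref{transport}) gives
\[
\cE'=\ep\sum_\omega\omega(y)\,G_\omega(y)+\Or(\ep^2)\,\cE,\qquad
\omega\in\{\eta_1,\eta_3,\eta_2',\eta_3'\}.
\]
Each $G_\omega$ is the integral over $I_y$ of a fixed polynomial in
$R,\dots,\partial^5R$, of degree at most two in $(\partial^4R,\partial^5R)$.
Thus $|G_\omega|\le C\cE$. By (\ref{transport}) and (\ref{material}), also
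$G_\omega'=\Or(\ep)\cE$. So $g_\omega=G_\omega/\cE$ is bounded and
$g_\omega'=\Or(\ep)$. For $d\le y\le n_*$ it follows that
\[
(\log\cE)'=\ep\sum_\omega\omega(y)\,g_\omega(y-d)+\Or(\ep^2).
\]
Lemma \ref{doob} applies to the sum. It bounds the second moment of the
supremum of its integral by $C\ep^2\cdot\ep^{-2}$. The integral of the
absolute value of the remainder has bounded mean, and $\cE\le C$ for $y\le d$.
This proves (\ref{logE}).

{\em Step 3: averaging.} From now on constants may depend on $\Lambda_2$, and
unlabeled norms are those of $\bH^1$. Lemma \ref{expansion} applies for
$y\le n_*$. It gives $X_y=\Or(\ep)$ and $\|X\|\le\Lambda_1+1$. Write
$X^-(y)=X(y-d)$. For $d\le y\le n_*$, Taylor's formula yields
\[
F_j(X)=F_j(X^-)+\ep\sum_kDF_j(X^-)F_k(X^-)\int_{y-d}^y\eta_k+\Or(\ep^2).
\]
For fixed $y$ and $z\in[y-d,y]$, the $z$-derivative of $\beta_y[A^z]\circ S(z)$ is
\[
\big(D\beta_y[A^z]\,\partial_zA^z\big)\circ S
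+\big((\partial_\phi\beta_y[A^z])\circ S\big)S_z .
\]
Since $A^z$ is bounded in $H^5$, this is $\Or(\ep)$ in $H^1$ by (\ref{Vexp})
and (\ref{pullback}). We may therefore rewrite (\ref{Xexp}) as
\begin{align*}
X_y={}&\ep\sum_j\eta_jF_j(X^-)+\ep^2\beta_y[A^{y-d}]\circ S(y-d)\\
&+\ep^2\sum_{j,k}DF_j(X^-)F_k(X^-)\,\eta_j(y)\int_{y-d}^y\eta_k+\Or(\ep^3).
\end{align*}

Condition on $\cF_{y-\ell}$. The delayed solution is then known, and the noise
in $\beta_y$ is independent of it. The conditional mean of
$\eta_j(y)\int_{y-d}^y\eta_k$ is
$\delta_{jk}\int_0^d\Gamma_j=\delta_{jk}\sigma_j^2/2$. The terms of order
$\ep^2$ thus have conditional mean $\ep^2\tilde b(X^-)$. In the term of order
$\ep$ we use (\ref{zeta}):
\[
\eta_jF_j(X^-)\,dy=\sigma_jF_j(X^-)\,dW_j-d\big(\zeta_jF_j(X^-)\big)
+\zeta_j\,\partial_yF_j(X^-)\,dy .
\]
The process $F_j(X^-)$ is adapted and of bounded variation, so its pathwise
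and It\^o integrals agree. The last term is $\Or(\ep)$ and has conditional
mean zero. Altogether,
\begin{equation}\label{approxsde}
d\Big(X+\ep\sum_j\zeta_jF_j(X^-)\Big)
=\ep\sum_j\sigma_jF_j(X^-)\,dW_j
+\left[\ep^2\tilde b(X^-)+\ep^2\xi+\Or(\ep^3)\right]dy ,
\end{equation}
where $\xi=\Or(1)$ satisfies the hypotheses of Lemma \ref{doob}. Over
distances up to $T/\ep^2+1$, the suprema of the integrals of $\ep^2\xi$ and of
$\Or(\ep^3)$ have second moments at most $C\ep^2$.

Modify $\tilde b$ and $F_j$ outside the ball of radius $\Lambda_1+1$ in
$\bH^1$ so that they become bounded and globally Lipschitz. The It\^o form of
(\ref{sde}) then defines $\bar X$ for all $\tau$, and nothing changes for
$\tau\le\tau_\Lambda$. Put $X^-=X_0$ for $y<d$, and let
\begin{equation}\label{edef}
e(y)=X(y)-\bar X(\ep^2y)+\ep\sum_j\zeta_j(y)F_j(X^-(y)),\qquad
m(y)=\E\sup_{z\le\min(y,n_*)}\|e(z)\|^2 .
\end{equation}
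The function $m$ is finite. Since $X(0)=X_0+\Or(\ep)$ and $X_y=\Or(\ep)$, we
have $m(d)\le C\ep^2$. On $\{0\le z-d<n_*\}$,
\[
\|X^-(z)-\bar X(\ep^2z)\|\le\|e(z-d)\|+C\ep N(z)
+\|\bar X(\ep^2z)-\bar X(\ep^2(z-d))\| ,
\]
and the last two terms have second moments at most $C\ep^2$. Subtract the
equation for $\bar X(\ep^2y)$ from (\ref{approxsde}). The Lipschitz bounds,
Doob's inequality and the It\^o isometry give
$m(y)\le C\ep^2+C\ep^2\int_0^ym$ for $y\le T/\ep^2+1$. By Gronwall's
inequality,
\begin{equation}\label{ebound}
\E\sup_{y\le n_*}\|e(y)\|^2\le C_2\ep^2 .
\end{equation}

{\em Step 4: removing the stopping.} Choose $\Lambda_2=\exp(3C_1/\delta)$. Use
(\ref{logE}), (\ref{ebound}), Markov's inequality and the Gaussian tails of
$N$. With probability at least $1-\delta$ we then have
\[
\sup_{y\le n_*}\cE\le\Lambda_2,\qquad \sup_{y\le n_*}\|e\|\le C\ep,\qquad
\sup_{y\le T/\ep^2+1}N(y)\le C\sqrt{\log(1/\ep)} .
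\]
We work on this event. For small $\ep$ we have $n_*\ge1$, and
$\|X-\bar X\|\le C\ep N(y)$ for $y\le n_*$. At the point $\phi=S(y,\alpha)$,
with $y\le\min(n_*,Y)$ and $\tau=\ep^2y$,
\begin{equation}\label{UA}
U-A=(a-\bar a)+\left[A(\tau,\bar S)-A(\tau,S)\right]+V .
\end{equation}
Each term is at most $C\ep N(y)$ in modulus. Ahead of the front, $U=0$ and
$|A|\le C|S(y,0)-\bar S(\tau,0)|$. This proves (\ref{main}) for
$y\le\min(n_*,Y)$.

Suppose that $n=n_*<Y$. On $I_n$, the difference between $R(n,\cdot)$ and the
extended profile $A(\ep^2n,\cdot-n)$ is at most $C\ep\sqrt{\log(1/\ep)}$
pointwise. It is bounded in $H^5$. By the inequality
$\|v\|_4\le C\|v\|_0^{1/5}\|v\|_5^{4/5}$, its $H^4$ norm is less than one for
small $\ep$. Hence $\|R(n)\|_{H^4(I_n)}\le C_\Lambda+1\le\Lambda_1$. The
conditions on $X(n)$ and $|I_n|$ follow from the closeness of $X$ to $\bar X$.
The conditions on $N_n$ and $\cE(n)$ hold on our event. So $n_*$ is good and
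less than $T/\ep^2$, a contradiction. Thus $n_*\ge Y$.

Only upper bounds on $\sigma_1$, on the $\rho_j$ and on their derivatives were
used. The constants are therefore uniform in the noise strengths.

{\em Step 5: the lower bound.} Choose $\phi_0\in(0,\Phi)$ such that
$f_1(a_0)\not\equiv0$ on $[0,\phi_0]$, and consider $d\le y\le\ep^{-1/2}$. The
probability that $\tau_\Lambda>\ep^{3/2}$ tends to one, and we intersect this
event with that of Step 4. Then $X$, $X^-$ and $\bar X$ are within
$\ep^{1/3}$ of $X_0$. By (\ref{Vexp}), (\ref{main}) and interpolation, $A^y$
and $A(\tau,\cdot)$ are within a positive power of $\ep$ of $a_0$ in
$C^1(-\infty,\phi_0]$.

Evaluate (\ref{UA}) at $\phi=\phi_0$, expand the bracket to first order, and
insert (\ref{edef}) and (\ref{Vexp}). This gives
\[
|U-A-\ep G(y)|\le C\ep,\qquad
G(y)=\cV_y[a_0](\phi_0)-\sum_j\zeta_j(y)f_j(a_0)(\phi_0).
\]
The process $G$ is stationary, centered and Gaussian, has a finite range of
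dependence, and does not depend on $\ep$. By (\ref{V1}) its variance is at
least $\sigma_1^2\int_0^\infty f_1(a_0)(\phi_0-2h)^2\,dh>0$. Our interval
contains on the order of $\ep^{-1/2}$ independent samples of $G$. With
probability tending to one, their maximum exceeds $2c_0\sqrt{\log(1/\ep)}$,
where $c_0>0$ depends only on the variance. Since $c_0$ does not depend on
$\delta$, and $\delta$ is arbitrary, the lower bound follows.
\end{proof}

\subsection{Probability distribution and the uncorrected equations}

We may realize all the media on one probability space by setting
$W_j(y)=B_j(\ep^2y)/\ep$. Then $A$ does not depend on $\ep$. Letting
$\Lambda\to\infty$ in Theorem \ref{thm} shows that $U$ converges to $A$ in
probability on the event $\{\tau_*>T\}$, uniformly for $\tau\le T$.
Conditional on this event, the limiting statistics of the pulse are those of
(\ref{CSPE}).

Equation (\ref{KS}) requires a convention for the stochastic integral. Let
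$\vartheta\in[0,1]$ denote the evaluation point in the Riemann sums, so that
$\vartheta=0$ is the It\^o rule and $\vartheta=1/2$ the Stratonovich rule. One
might hope to absorb the backscattering into the choice of $\vartheta$. This
is possible in exactly one case.

\begin{proposition}\label{fail}
Let $a_0\not\equiv0$, and let only the $j$-th noise be present, with fixed
nonzero strength. If $j=1$, then $A$ solves (\ref{KS}) if and only if
$\vartheta=1$. If $j=2$ or $j=3$, then $A$ does not solve (\ref{KS}) for any
$\vartheta$, either pathwise or in law.
\end{proposition}

\begin{proof}
The convention $\vartheta$ adds the drift $\theta Df_j(A)f_j(A)$ to the
Stratonovich equation, where $\theta=(\vartheta-\frac12)\sigma_j^2$. In both
equations the It\^o drift of $\int A\psi\,d\phi$ is continuous in $\tau$ and
is a function of the current profile. It is therefore determined by the law of
$A$. So $A$ can solve (\ref{KS}) only if the drifts agree at $\tau=0$:
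\[
Df_j(a_0)\,(K_j-\theta)v=0\quad\text{on }(0,\Phi),\qquad v=f_j(a_0).
\]
For $j=1$ this reads $(1-\vartheta)\sigma_1^2\partial^{-2}a_0=0$, which forces
$\vartheta=1$. In that case the two equations coincide.

For $j=2,3$ we integrate once. We find $K_jv=\theta v$, everywhere if $j=2$
and wherever $a_0\neq0$ if $j=3$. In the latter case $v=0$ wherever $a_0=0$.
If $\theta\ne0$, it follows that $|v(\phi)|\le C\int_0^\phi|v|$ for all
$\phi$. If $\theta=0$, then (\ref{Kid}) and $\Gamma_j(0)>0$ give the same
inequality for $a_0$ (when $j=2$) or for $a_0^3$ (when $j=3$). Gronwall's
inequality yields $a_0\equiv0$ in each case, a contradiction.
\end{proof}

For weak noise the uncorrected equation is accurate.

\begin{proposition}\label{weak}
Multiply $\sigma_1,\rho_2,\rho_3$ by $\lambda\in[0,1]$. Let $A^0$ be the
Stratonovich solution of (\ref{KS}) constructed by characteristics, and let
$\tau^0_\Lambda$ be its analogue of $\tau_\Lambda$. For small $\ep$, with
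probability at least $1-\delta$,
\[
|U(y,y+\phi)-A^0(\ep^2y,\phi)|\le C\left(\lambda^2+\ep\sqrt{\log(1/\ep)}\right)
\]
for $\ep^2y\le\min(T,\tau_\Lambda,\tau_\Lambda^0)$ and all $\phi$ in the
common observation window. The constant $C$ is independent of $\lambda$ and
$\ep$.
\end{proposition}

\begin{proof}
The characteristic form of (\ref{KS}) is (\ref{sde}) with only the $\chi_0$
and $\chi_3$ terms kept in (\ref{b2}). The deleted terms are at most
$C\lambda^2$ on bounded subsets of $\bH^1$. Gronwall's inequality for the
truncated equations gives
$\E\sup_{\tau\le T}\|\bar X-\bar X^0\|_{\bH^1}^2\le C\lambda^4$. Now use
Theorem \ref{thm} and (\ref{UA}) with $A^0$ in place of $A$.
\end{proof}

The regime of \cite{ks} is $\lambda\sim\sqrt\ep$. There the noise terms have
size $\sqrt\ep$, while the error is at most of order $\ep\sqrt{\log(1/\ep)}$.
Equation (\ref{KS}) therefore captures the leading random fluctuation.

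We close with the solitons of \cite{ss}. A nonsingular soliton is smooth and
decays exponentially together with its derivatives. Cutting it off far out in
its leading tail gives, after a time shift, an admissible signal. For small
$\mu>0$, equation (\ref{sde}) with $\lambda=0$ and with integrals starting at
$-\infty$ is a polynomial differential equation in the Banach space defined by
$e^{-\mu\alpha}(S-\alpha,a)\in H^5(-\infty,\Phi)^2$. The soliton solves it
with $\inf S_\alpha>0$, and the cut-off data converge to the soliton data in
this space. Hence, for a sufficiently distant cutoff, the deterministic
solution is regular on $[0,T]$ and as close to the soliton as we wish.

With the cutoff fixed, $\bar X$ converges in probability to that solution in
$\bH^5$ as $\lambda\to0$, again by Gronwall's inequality. In particular
$\tau_\Lambda>T$ with high probability for a suitable $\Lambda$. Theorem
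\ref{thm} now shows that, for small $\lambda$ and $\ep$ and with probability
close to one, the Maxwell solution stays uniformly close to the soliton in the
observation window up to $x=T/\ep$.

\section{Conclusion}

We have proved that ultra-short pulses in a cubic medium with random
dispersion, phase velocity and nonlinearity obey the corrected equation
(\ref{CSPE}), with an optimal pathwise error bound. The equations of Kurt and
Sch\"afer are its weak-noise form. When the noise has an effect of order one,
white noise in the dispersion must be integrated with the right-endpoint rule,
and the other two noises produce nonlocal viscosities that no integration rule
reproduces.

The theorem concerns Gaussian media, signals switched on at a finite time, and
a window of arbitrary fixed length behind the front. It says nothing about the
long incoherent tail of the pulse, about propagation after $A$ loses
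regularity, or about the distances $x\sim\ep^{-2}$ reached in the simulations
of \cite{ks}.

\end{document}
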